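# A Width-Independent, Sublinear, and Almost Optimal Quantum Solver for Positive LPs and SDPs

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how fast a quantum computer can solve packing and covering linear and semidefinite programs (positive LPs and SDPs) to relative error $\varepsilon$.

Classical algorithms solve these programs in nearly linear time, whatever the magnitudes of the input numbers. Known quantum algorithms can run in sublinear time, but they either need a very unbalanced program or pay a polynomial in a "width" parameter. That payment erases the speedup even when the constraint matrix is the identity.

We give a width-independent quantum algorithm. For a positive SDP of dimension $d$, presented in factored form with $N$ entries, it writes down near-optimal primal and dual solutions in time $\sqrt{Nd}\cdot\mathrm{poly}(\log N,1/\varepsilon)$. For a dense $d\times n$ positive LP, the leading factor is $\sqrt{nd\min\{n,d\}}$. We also prove that these exponents are optimal among algorithms polynomial in $1/\varepsilon$, even if only the optimal value is wanted. This covers dense LPs of every shape, and SDPs with at least $d$ variables.

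## 1 Introduction

Packing and covering programs express fractional matching, fractional set cover, and many other relaxations. They are also the standard example of programs that can be approximated in time independent of the numbers in the input. Quantum algorithms, meanwhile, can solve some convex programs without reading most of the input. We show that the two advantages can be combined, and we determine how much speedup survives.

**Positive SDP.** For nonzero $d\times d$ positive semidefinite (PSD) matrices $A_1,\dots,A_n$, consider

$$\text{Packing:}\quad \max_{x\ge0}\Big\{\mathbb 1^Tx:\ \sum_i x_iA_i\preceq I\Big\},\tag{1.1}$$

$$\text{Covering:}\quad \min_{Y\succeq0}\big\{\operatorname{Tr}Y:\ A_i\bullet Y\ge1\ \text{ for all } i\big\},\tag{1.2}$$

where $A\bullet Y=\operatorname{Tr}(AY)$. Both have the same value $\mathsf{OPT}$. Positive LPs are the case of diagonal $A_i$. The *width* is $\mathsf{OPT}\cdot\max_i\|A_i\|$.

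As in the nearly linear-time classical solvers [2, 31], the input is factored: $A_i=Q_iQ_i^T$ with $Q_i\in\mathbb R^{d\times r}$. We use the usual sparse access to $Q=[Q_1|\cdots|Q_n]$.

- Each column $q_j$ has a list of $c$ positions containing its support. The input size is $N=nrc$, and we assume $d\le N$.
- The same positions are also listed by rows. Row $a$ has $R_a$ of them.
- A query, which may be made in superposition, returns $R_a$, or one item of a row or column list together with its value.

Dense factors correspond to $c=d$. A dense $d\times n$ LP with entry queries corresponds to $c=1$ and $r=d$.

Time counts queries, gates, unit-cost arithmetic operations, and accesses to a classical memory that can be read in superposition. Only the time bounds need such a memory; the query bounds do not. We write $O^*(\cdot)$ to hide factors polynomial in $\log N$ and $1/\varepsilon$.

**History.** Width-independent solvers were found for LPs by Luby and Nisan [28] and for SDPs by Jain and Yao [21]. The work was brought down to $O^*(N)$ for factored SDPs by Allen-Zhu, Lee and Orecchia [2] and by Peng, Tangwongsan and Zhang [31]. No classical width-independent algorithm can be sublinear (Remark 6.5). Recent classical work treats sublinear algorithms for norm-bounded SDPs [12] and the oracle complexity of positive LPs [17].

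Quantum SDP solvers begin with Brandão and Svore [13] and were improved in [4, 6]. Faster algorithms exist for LPs [5, 11]. All of them depend polynomially on the width, which is already $d$ for the LP with the identity matrix. Van Apeldoorn, Gilyén, Gribling and de Wolf [6] examined this obstacle, and showed that general LPs with $n\approx d$ admit no quantum query speedup in the worst case. The interior point method of Apers and Gribling [7] avoids the width, but is sublinear only when $n$ exceeds a large power of $d$. To our knowledge, no sublinear algorithm was known for general positive LPs with $n=d$, even for constant $\varepsilon$.

| Problem | Paper | Model | Cost |
|---|---|---|---|
| positive LP, SDP | [2, 28, 31] | classical | $N$ |
| LP | [5, 11] | quantum | $\sqrt{n+d}\cdot\mathrm{poly}(\text{width})$ |
| SDP, $s$-sparse rows | [4] | quantum | $s(\sqrt n+\sqrt d)\cdot\mathrm{poly}(\text{width})$ |
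| LP | [7] | quantum | $\sqrt n\cdot\mathrm{poly}(d)$ |
| positive LP, SDP | **this paper** | quantum | $\sqrt{Nd}$ |
| dense positive LP | **this paper** | quantum | $\sqrt{N\min\{n,d\}}$ |
| value only | **this paper** | quantum lower bound | $\sqrt N\cdot\min\{n,d\}^{1/2-o(1)}$ |

Table 1: Costs up to factors polynomial in $\log N$ and $1/\varepsilon$.

**This Paper.** We solve (1.1) and (1.2) in quantum time $O^*(\sqrt{Nd})$ (Theorem 3.1). The outputs are classical: a sparse vector $x$, and a matrix $Y$ that is diagonal plus low rank. For a dense $n\times n$ LP, or for $n$ dense rank-one matrices in dimension $n$, the time drops from $n^2$ to $n^{3/2}$.

One might hope for a full quadratic speedup when only the number $\mathsf{OPT}$ is wanted. Theorem 6.1 rules this out. For instance, no quantum algorithm estimates the value of an $n\times n$ positive LP with $n^{1.499}\,\mathrm{poly}(1/\varepsilon)$ queries.

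**Our Techniques.** The outer loop is an increase-only multiplicative update in the tradition of [22, 30, 31, 35]. It takes $O^*(1)$ iterations, so the task is to run one iteration without reading the input.

KNOWN INGREDIENTS. We keep $x$ implicit and sample from it by Grover search, as Apers and de Wolf [8] do with edge weights. We sketch the matrix exponential with random vectors, following Arora and Kale [9]. We compute the sketch by a noisy power method [19], a method implemented quantumly for top eigenvectors by Chen, Gilyén and de Wolf [15].

NEW INGREDIENTS. Standard analyses need every gradient coordinate to small relative error, and we cannot afford this. We show that a single $x$-weighted error bound suffices, provided the sketch itself serves as the dual iterate. This freedom lets us mix the sketch with its own diagonal. After that mixing, every coordinate of $x$ can be recomputed on demand with a quadratic speedup.

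For the lower bound, we encode the sum-check protocol [29] as a packing LP. Its value then reveals a quantity that stays hidden until almost as many input bits have been found as the LP has constraints.

**Conclusion.** The polynomial dependence on the input dimensions is now settled for dense positive LPs, and for factored SDPs with $n\ge d$ and $r$ at least a large constant. We do not obtain matching bounds for SDPs with $n<d$. Our exponent of $1/\varepsilon$ is large and not optimized. The lower bound does not exclude faster value estimation at a cost superpolynomial in $1/\varepsilon$.

### 1.1 Roadmap

Section 2 develops the estimation tools, and Section 3 states the algorithm. Section 4 proves convergence, and Section 5 implements an iteration. Section 6 proves the lower bound. The more routine proofs are in the appendix.

## 2 Some Hard and Some Easy Estimation Tasks

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_1$ for the trace norm. For $x\ge0$ and symmetric $D$, define

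$$\Psi(x)=\sum_ix_iA_i,\qquad \rho(x)=\frac{e^{\Psi(x)}}{\operatorname{Tr}e^{\Psi(x)}},\qquad \|D\|_x=\sum_ix_i\,|A_i\bullet D|.$$

**Some Hard Tasks.** Two things prevent us from computing $A_i\bullet\rho(x)$ to relative error.

First, we can only approximate $\Psi(x)$, and a perturbation of small norm can change $A_i\bullet e^{\Psi}$ by a large factor [2].

Second, even for a known $Y$, estimating $q^TYq$ to relative error takes $\Omega(d)$ quantum queries to $q$. Indeed, for $Y=\mathbb 1\mathbb 1^T$ it decides whether a sign vector sums to zero [10].

**Some Easy Tasks.** The first difficulty disappears in the seminorm $\|\cdot\|_x$.

**Lemma 2.1.** *(a) $\|D\|_x\le\|\Psi(x)\|\,\|D\|_1$.*

*(b) If $\rho,\rho'$ are the trace-normalized exponentials of symmetric matrices $\Psi,\Psi'$, then $\|\rho-\rho'\|_1\le\|\Psi-\Psi'\|$.*

*Proof.* For (a), use $|A_i\bullet D|\le A_i\bullet|D|$ and sum. For (b), apply the quantum Pinsker inequality in both directions:

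$$\|\rho-\rho'\|_1^2\le(\rho-\rho')\bullet(\ln\rho-\ln\rho')=(\rho-\rho')\bullet(\Psi-\Psi')\le\|\rho-\rho'\|_1\|\Psi-\Psi'\|.\qquad\square$$

For the second difficulty we need two standard quantum tools.

**Proposition 2.2.** *Each of the following succeeds with probability $1-\delta$. Each uses a given circuit and its inverse, possibly controlled, $k\cdot\mathrm{polylog}(k/\delta)$ times, with polylogarithmic overhead per use.*

*(a) [18, 26] If the circuit outputs a real random variable with unknown standard deviation $\sigma$, its mean can be estimated to additive error $\sigma/k$.*

*(b) [14] If the circuit accepts with probability at least $1/k^2$, an accepted output can be found.*

We run these tools with failure probability $(\varepsilon/N)^C$ for a large constant $C$, and nest them to constant depth. A subroutine that preserves its input and errs with probability $\delta$ is within $O(\sqrt\delta)$, in operator norm, of a unitary that never errs. Our algorithm is cut off after $\mathrm{poly}(N/\varepsilon)$ steps. Replacing every subroutine by its error-free version therefore changes the output distribution by at most $0.01$. We analyze the error-free versions from now on.

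**Definition 2.3.** Nonnegative numbers $t_j$ are *estimable at cost $C$* if, for every $\eta$ with $1/\eta=O^*(1)$, some subroutine with worst-case time $O^*(C)$ maps $j$ to a number in $(1\pm\eta)t_j$. The number may differ between calls.

Below, all sums have $R\le N$ terms.

**Lemma 2.4** (Sums). *(a) If the entries of $t\in\mathbb R^R$ can be computed in time $O^*(1)$, then for any $\eta\in(0,1]$ their sum can be estimated to additive error $\eta\|t\|$ in time $O^*(\sqrt R/\eta)$.*

*(b) A sum of $R$ nonnegative numbers that are estimable at cost $C$ is estimable at cost $C\sqrt R$.*

*Proof.* For uniform $J\in[R]$, the variable $Rt_J$ has mean $\sum_jt_j$ and standard deviation at most $\sqrt R\|t\|$. Proposition 2.2.a gives (a); if $\sqrt R/\eta>R$, add the terms directly.

For (b), replace $t_J$ by its estimate. The mean changes by a factor $1\pm\eta$, and the standard deviation is at most $2\sqrt R\|t\|\le2\sqrt R\sum_jt_j$. $\square$

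A little weight on the diagonal now makes quadratic forms easy. Let $\operatorname{Diag}(\cdot)$ denote the diagonal part of a matrix.

**Lemma 2.5** (Diagonal Mixing). *Let $Z\in\mathbb R^{d\times L}$ be stored and let $\lambda\le1/2$, with $L$ and $1/\lambda$ both $O^*(1)$. Put*

$$Y=(1-\lambda)ZZ^T+\lambda\operatorname{Diag}(ZZ^T).\tag{2.1}$$

*Then $A_i\bullet Y$ and $\operatorname{Tr}A_i$ are estimable at cost $\sqrt{rc}$, and $\|q_j\|^2$ is estimable at cost $\sqrt c$.*

*Proof.* The last two claims are Lemma 2.4.b. For a column $q$ of $Q_i$ and a column $z$ of $Z$, let $s=\langle q,z\rangle$ and $\sigma^2=\sum_aq_a^2z_a^2$. Then $A_i\bullet Y$ is the sum of the $rL$ numbers $(1-\lambda)s^2+\lambda\sigma^2$.

The number $\sigma^2$ is estimable at cost $\sqrt c$. In time $O^*(\sqrt c)$, Lemma 2.4.a gives $\hat s$ with $|\hat s-s|\le\eta\lambda\sigma$. Hence

$$|\hat s^2-s^2|\le\eta\lambda s^2+2\eta\lambda\sigma^2\le2\eta\big((1-\lambda)s^2+\lambda\sigma^2\big).$$

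So each of the $rL$ numbers is estimable at cost $\sqrt c$, and Lemma 2.4.b finishes the proof. $\square$

We need two more tools, both proved in Appendix A and never called in superposition. The first uses the debiasing device of Rhee and Glynn [32]; see [16] for other nearly unbiased quantum estimators.

**Lemma 2.6** (Unbiased Sums). *For $t$ as in Lemma 2.4.a and any $\tau>0$, one can output a random number with mean exactly $\sum_jt_j$ and variance at most $\tau^2$, in expected time $O^*\big(\sqrt R\,(1+\|t\|/\tau)\big)$.*

**Lemma 2.7** (Listing). *If $t_1,\dots,t_R$ are estimable at cost $C$, one can list a set $S$ with*

$$\{j:t_j\ge1\}\subseteq S\subseteq\{j:t_j\ge1/2\}$$

*in time $O^*\big(C\sqrt{R(1+\sum_jt_j)}\big)$.*

## 3 Our Algorithm

Algorithm 1 compares $\mathsf{OPT}$ with $1$. The full solver runs it on $O^*(1)$ rescalings of the input. The vectors $x^{(t)}$ are never written down: Lines 2 and 7 only *define* them in terms of the stored matrices $Y^{(t)}$.

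---

**Algorithm 1** `QuantumDecide`$(A_1,\dots,A_n,\varepsilon)$, for $\varepsilon\in(0,1/10]$

1. Set $K=\frac{2+\ln d}{\varepsilon}$, $\ \alpha=\frac{\varepsilon}{2K}$, $\ T=\big\lceil\frac{2\ln(4Knd)}{\alpha\varepsilon}\big\rceil$, $\ \zeta=\frac1{2\alpha T}$.
2. Define $x_i^{(0)}=\frac1{n(1+\operatorname{Tr}A_i)}$.
3. **For** $t=0,\dots,T-1$, do Lines 4–7.
4. Estimate $\mathbb 1^Tx^{(t)}$ within a factor $1\pm0.1$.
5. **If** the estimate is at least $1.2K$, compute a sparse $\tilde x\ge0$ with $\|\Psi(\tilde x)-\Psi(x^{(t)})\|\le1$ and $|\mathbb 1^T\tilde x-\mathbb 1^Tx^{(t)}|\le1$, and **return** $(1-5\varepsilon)\tilde x/\mathbb 1^T\tilde x$.
6. Compute and store $Y^{(t)}\succeq0$ of trace $1$ with $\|Y^{(t)}-\rho(x^{(t)})\|_{x^{(t)}}\le\zeta$.
7. Define $\xi_i^{(t)}=\max\{0,\,1-A_i\bullet Y^{(t)}\}$ and $x_i^{(t+1)}=x_i^{(t)}\big(1+\alpha\xi_i^{(t)}\big)$.
8. **Return** $\overline Y/(1-\varepsilon)$, where $\overline Y=\frac1T\sum_tY^{(t)}$.

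---

All of $K$, $1/\alpha$, $T$ and $1/\zeta$ are $O^*(1)$.

> **Theorem 3.1** (Positive SDP). *A quantum algorithm running in time $O^*(\sqrt{Nd})$ outputs, with probability at least $2/3$,*
> - *a feasible $x$ for (1.1), with $O^*(d)$ nonzero entries and $\mathbb 1^Tx\ge(1-O(\varepsilon))\mathsf{OPT}$, and*
> - *a feasible $Y$ for (1.2), given as a diagonal matrix plus a matrix of rank $O^*(1)$, with $\operatorname{Tr}Y\le(1+O(\varepsilon))\mathsf{OPT}$.*

> **Theorem 3.2** (Dense Positive LP). *For a dense $d\times n$ positive LP, solutions of the same quality can be found in quantum time $O^*\big(\sqrt{nd\min\{n,d\}}\big)$.*

For $n\ge d$, the second theorem is a case of the first. Appendix B.2 handles $n<d$.

## 4 Convergence Analysis

In this section we assume that Lines 4–6 have met their specifications so far. Because no coordinate ever decreases, each step adds a PSD matrix to $\Psi$. For such steps the exponential is stable when tested against the step itself.

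**Proposition 4.1** ([2, Lemma 2.3]). *If $\Psi$ is symmetric and $0\preceq\Delta\preceq\varepsilon I$, then $\Delta\bullet e^{\Psi+s\Delta}\le e^{\varepsilon s}\,\Delta\bullet e^\Psi$ for all $s\ge0$.*

Let $\Phi(x)=\ln\operatorname{Tr}e^{\Psi(x)}$, which is at least $\|\Psi(x)\|$.

**Lemma 4.2** (Potential). *Every iterate $x=x^{(t)}$ that is reached satisfies*

$$\mathbb 1^Tx\le1.4K\qquad\text{and}\qquad\Phi(x)\le\varepsilon K+(1+2\varepsilon)\mathbb 1^Tx\le2K.$$

*Proof.* Initially $\mathbb 1^Tx\le1$. An update happens only when $\mathbb 1^Tx\le1.2K/0.9$, and it multiplies this sum by at most $1+\alpha$. This gives the first bound.

For the second, we show by induction that

$$\Phi(x^{(t)})\le1+\ln d+(1+2\varepsilon)\mathbb 1^Tx^{(t)}+2\alpha\zeta t.\tag{4.1}$$

This suffices, since $2\alpha\zeta t\le1$ and $2+\ln d=\varepsilon K$. It holds at $t=0$ because $\Psi(x^{(0)})\preceq I$.

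Assume it for $x=x^{(t)}$, and let $x'=x^{(t+1)}$, $\Psi=\Psi(x)$ and $\Delta=\Psi(x')-\Psi$. Then $0\preceq\Delta\preceq\alpha\Psi\preceq\varepsilon I$. By Proposition 4.1,

$$\operatorname{Tr}e^{\Psi+\Delta}-\operatorname{Tr}e^\Psi=\int_0^1\Delta\bullet e^{\Psi+s\Delta}\,ds\le(1+2\varepsilon)\,\Delta\bullet e^\Psi .$$

Thus $\Phi(x')-\Phi(x)\le(1+2\varepsilon)\,\Delta\bullet\rho(x)$.

A coordinate moves only if $A_i\bullet Y^{(t)}<1$, and it moves by at most $\alpha x_i$. Therefore

$$\Delta\bullet\rho(x)\le\sum_i(x_i'-x_i)\,A_i\bullet Y^{(t)}+\alpha\|Y^{(t)}-\rho(x)\|_x\le\mathbb 1^T(x'-x)+\alpha\zeta .$$

This proves (4.1) for $t+1$. $\square$

**Lemma 4.3** (Packing). *A vector returned in Line 5 is feasible for (1.1) and has value $1-5\varepsilon$.*

*Proof.* At that moment $x=x^{(t)}$ has $\mathbb 1^Tx\ge K\ge2/\varepsilon$. Lemma 4.2 gives $\|\Psi(x)\|\le(1+3\varepsilon)\mathbb 1^Tx$. Hence

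$$\|\Psi(\tilde x)\|\le(1+3.5\varepsilon)\mathbb 1^Tx\le\frac{1+3.5\varepsilon}{1-\varepsilon/2}\,\mathbb 1^T\tilde x\le\frac{\mathbb 1^T\tilde x}{1-5\varepsilon}.\qquad\square$$

**Lemma 4.4** (Covering). *A matrix returned in Line 8 is feasible for (1.2) and has trace $1/(1-\varepsilon)$.*

*Proof.* Lemma 4.2 gives $x_i^{(T)}\le2K$ and $x_i^{(T)}\operatorname{Tr}A_i\le2Kd$. So $x_i^{(T)}/x_i^{(0)}\le4Knd$. Since $\ln(1+\alpha\xi)\ge\alpha\xi/2$ for $\xi\in[0,1]$,

$$1-A_i\bullet\overline Y\le\frac1T\sum_t\xi_i^{(t)}\le\frac{2\ln(4Knd)}{\alpha T}\le\varepsilon.\qquad\square$$

Line 6 controls only an average over $i$, yet every covering constraint holds. The reason is that the matrices driving the updates are the same ones that we output.

## 5 Implementing One Iteration

Fix an iteration, and write $x=x^{(t)}$ and $\Psi=\Psi(x)$. By Lemma 4.2, $\|\Psi\|$ and $\mathbb 1^Tx$ are at most $2K$. All earlier $Y^{(s)}$ have the form (2.1). The parameters $\eta,\delta,\gamma\in(0,1/2]$ below have reciprocals $O^*(1)$.

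**Step I: Recomputing a Coordinate.**

**Lemma 5.1.** *The numbers $x_i$ are estimable at cost $\sqrt{rc}$.*

*Proof.* Estimate $\operatorname{Tr}A_i$ and each $A_i\bullet Y^{(s)}$ by Lemma 2.5. A relative error $\eta'\le1/2$ in $v\ge0$ changes $\max\{0,1-v\}$ by at most $2\eta'$. So each of the at most $T+1$ factors defining $x_i$ is obtained within $1\pm2\eta'$. Take $\eta'=\eta/(10T)$. $\square$

With Lemma 2.4.b, this implements Line 4 in time $O^*(\sqrt N)$.

**Step II: Sampling.** We sample summands in proportion to their traces. The proof is in Appendix B.1.

**Lemma 5.2.** *In time $O^*(\sqrt{Nd})$ and with probability $1-\delta$, one can compute either of the following.*

*(a) A set $S$ of $O^*(d)$ columns and weights $\tilde\omega_j>0$ such that $H=\sum_{j\in S}\tilde\omega_jq_jq_j^T$ satisfies $\|H-\Psi\|\le\eta$.*

*(b) A vector $\tilde x$ with $O^*(d)$ nonzero entries that meets the requirements of Line 5.*

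**Step III: Multiplying.** Reading the sampled columns could still take about $d^2$ queries. Instead, we multiply by $H$ with noise that is unbiased and small in every direction. Note that $\|H\|\le3K$.

**Lemma 5.3.** *Given a stored $z\in\mathbb R^d$, one can compute a random $y$ with*

$$\mathbf E\,y=Hz\qquad\text{and}\qquad\operatorname{Cov}(y)\preceq\gamma\frac{\|z\|^2}{d}I$$

*in expected time $O^*(\sqrt{Nd})$.*

*Proof.* Assume $z\ne0$. Write $H=BB^T$, where $B$ has columns $\sqrt{\tilde\omega_j}\,q_j$ for $j\in S$. Set $\tau^2=\gamma\|z\|^2/(d(3K+1))$.

Apply Lemma 2.6 independently to each coordinate of $B^Tz$, and store the result $w$. Then apply it independently to each coordinate of $Bw$, obtaining $y$. The second stage runs over the row lists of $Q$, and treats columns outside $S$ as zero. We get $\mathbf E\,y=Hz$ and $\operatorname{Cov}(y)\preceq\tau^2(BB^T+I)$, as required.

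For the time of the first stage, let $\sigma_j^2=\sum_aB_{aj}^2z_a^2$. Then $\sum_j\sigma_j^2=\sum_aH_{aa}z_a^2\le3K\|z\|^2$. By Cauchy–Schwarz and $c|S|\le N$,

$$\sum_{j\in S}\sqrt c\,(1+\sigma_j/\tau)\le\sqrt{N|S|}+\sqrt{3KN}\,\|z\|/\tau=O^*(\sqrt{Nd}).$$

For the second stage, let $\bar\sigma_a^2=\sum_jB_{aj}^2w_j^2$. Columns of $B$ have squared norm at most $3K$, so $\sum_a\bar\sigma_a^2\le3K\|w\|^2$. As $\sum_aR_a=N$,

$$\sum_a\sqrt{R_a}\,(1+\bar\sigma_a/\tau)\le\sqrt{Nd}+\sqrt{3KN}\,\|w\|/\tau .$$

Finally, $\mathbf E\|w\|^2\le3K\|z\|^2+|S|\tau^2=O^*(d)\,\tau^2$. $\square$

**Step IV: Exponentiating.** Let $M=\lceil3K^2/\eta\rceil$, $\ G=I+H/(2M)$, and $m_k=\operatorname{Tr}G^{2k}$. Start from a uniform sign vector $z_0=g$. Set $z_{k+1}=z_k+y_k/(2M)$, where $y_k$ comes from Lemma 5.3 applied to $z_k$ with $\gamma=\eta^2/(2M)$.

An early error can be amplified by as much as $\|G^M\|$. But the errors are spread over all directions, just as $g$ is, so they are amplified no more than the signal.

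**Lemma 5.4.** $\mathbf E\|z_M-G^Mg\|^2\le\eta^2m_M$ *and* $\mathbf E\|z_M\|^2\le2m_M$.

*Proof.* We prove both bounds for every $k\le M$ by induction. Write $z_{l+1}=Gz_l+e_l$. Given the past, $e_l$ has mean zero and covariance at most $\gamma\|z_l\|^2I/d$. So the terms of

$$z_k=G^kg+\sum_{l<k}G^{k-1-l}e_l$$

are uncorrelated, and

$$\mathbf E\|z_k-G^kg\|^2\le\frac\gamma d\sum_{l<k}m_{k-1-l}\,\mathbf E\|z_l\|^2\le\frac{2\gamma}d\sum_{l<k}m_{k-1-l}\,m_l .$$

Chebyshev's sum inequality for the eigenvalues of $G$ gives $m_am_b\le d\,m_{a+b}$. Also $m_{k-1}\le m_k$, because $G\succeq I$. The right side is therefore at most $2\gamma Mm_k=\eta^2m_k$. Adding $\mathbf E\|G^kg\|^2=m_k$ gives $\mathbf E\|z_k\|^2\le2m_k$. $\square$

Repeat this $L=\lceil2/\eta^2\rceil$ times independently. Let $Z$ have the resulting vectors as columns, rescaled so that $\|Z\|_F=1$; if they all vanish, take any such $Z$. Define $Y$ by (2.1) with $\lambda=\eta$. It is PSD and has trace $1$.

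**Lemma 5.5.** $\mathbf E\|Y-\rho(x)\|_x\le24K\eta$.

*Proof.* Let $\rho'=G^{2M}/m_M$. Let $Z_0$ and $Z_1$ collect the exact vectors $G^Mg$ and the computed vectors $z_M$, respectively, each divided by $\sqrt{Lm_M}$. We pass from $\rho(x)$ to $Y$ in five steps.

1. For $0\le s\le3K$ we have $|s-2M\ln(1+\frac s{2M})|\le\frac{s^2}{4M}\le\eta$. So $\|\ln G^{2M}-\Psi\|\le2\eta$, and Lemma 2.1.b gives $\|\rho'-\rho(x)\|_1\le2\eta$.
2. For any PSD $C$, the variable $g^TCg$ has mean $\operatorname{Tr}C$ and variance at most $2(\operatorname{Tr}C)^2$. Hence $\mathbf E|A\bullet(Z_0Z_0^T-\rho')|\le\eta\,A\bullet\rho'$ for every PSD $A$. Summing over the $A_i$ gives $\mathbf E\|Z_0Z_0^T-\rho'\|_x\le2K\eta$.
3. We have $\|Z_1Z_1^T-Z_0Z_0^T\|_1\le\|Z_1-Z_0\|_F(\|Z_1\|_F+\|Z_0\|_F)$. By Lemma 5.4 and Cauchy–Schwarz, its expectation is at most $3\eta$.
4. We have $\|ZZ^T-Z_1Z_1^T\|_1=\big|1-\|Z_1\|_F^2\big|$. By step 2 with $A=I$ and step 3, its expectation is at most $4\eta$.
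5. By (2.1), $\|Y-ZZ^T\|_1\le2\eta$.

Lemma 2.1.a converts each trace-norm bound at the price of a factor $2K$. The total is $2K(2+1+3+4+2)\eta$. $\square$

**Putting the Steps Together.**

*Proof of Theorem 3.1.* Take $\eta=\delta\zeta/(24K)$. By Lemmas 5.2 and 5.5 and Markov's inequality, Line 6 fails with probability at most $2\delta$. It calls Lemma 5.3 only $LM=O^*(1)$ times. Line 5 is Lemma 5.2.b. So Algorithm 1 takes expected time $O^*(\sqrt{Nd})$ up to its first failure.

Let $\Lambda=\sum_i1/\operatorname{Tr}A_i$. The vector $x_i=1/(n\operatorname{Tr}A_i)$ is feasible, and every feasible $x$ has $x_i\operatorname{Tr}A_i\le d$. Thus $\Lambda/n\le\mathsf{OPT}\le d\Lambda$. Compute $\hat\Lambda$ within a factor $2$ of $\Lambda$ by Lemma 2.4.b.

Run Algorithm 1 on $\theta A_1,\dots,\theta A_n$ for every power $\theta$ of $1+\varepsilon$ in $[\hat\Lambda/(8n),\,8d\hat\Lambda]$, and keep the best solution of each kind. By Lemmas 4.3 and 4.4, each run gives, after rescaling, a packing solution of value $(1-5\varepsilon)\theta$ or a covering solution of value $\theta/(1-\varepsilon)$.

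The largest $\theta<(1-\varepsilon)\mathsf{OPT}$ must give the former. The smallest $\theta>\mathsf{OPT}/(1-5\varepsilon)$ must give the latter. Both values are within $1\pm O(\varepsilon)$ of $\mathsf{OPT}$.

There are $O^*(1)$ iterations in all, so we can choose $\delta$ to make the total failure probability at most $0.1$. Cutting the algorithm off at ten times the bound on its expected time loses at most another $0.1$. $\square$

## 6 The Lower Bound

> **Theorem 6.1** (Value Estimation). *For every $\beta\in(0,1)$ there are $r_0,d_0$ such that the following holds whenever $d'=\min\{n,d\}\ge d_0$, $\ r\ge r_0$ and $1\le c\le d$. Any quantum algorithm that estimates $\mathsf{OPT}$ within a factor $1\pm d'^{-\beta}$, with probability $2/3$, makes $\Omega\big(d'^{-\beta}\sqrt{Nd'}\big)$ queries. This includes dense LPs.*

Consequently no algorithm has query complexity $O(\sqrt N\,d'^{\,1/2-a}\varepsilon^{-b})$ for constants $a,b>0$: take $\beta<a/(b+1)$.

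**Step I: A Hard Summation Problem.** Fix an integer $k$ with $\log_2(4k)\ge4/\beta$, a prime $p\in[4k,8k]$, and a set $U\subseteq\mathbb F_p$ of size $k$. Let $f$ be a polynomial over $\mathbb F_p$ in $h$ variables, of degree at most $2k-2$ in each. For $y\in\mathbb F_p^\ell$ with $0\le\ell\le h$, put

$$f[y]=\sum_{u\in U^{h-\ell}}f(y,u).$$

In the promise problem SUM, the input is the $D=p^{h+1}$ bits $b_{y,v}$ that indicate whether $f(y)=v$. The task is to decide whether $f[\varnothing]=0$. Lower bounds of the following kind go back to [1, 24].

**Lemma 6.2.** *SUM requires at least $k^h/2$ quantum queries.*

*Proof.* Suppose that $f[\varnothing]=\sum_{y\in V}c_yf(y)$ for every admissible $f$. Substitute $f=L_uL_{u'}$, where $L_u,L_{u'}$ are Lagrange basis polynomials of the grid $U^h$. This writes the $k^h\times k^h$ identity matrix as a sum of $|V|$ matrices of rank at most one. Hence $|V|\ge k^h$.

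So for any set $V$ of fewer than $k^h$ points, some admissible polynomial vanishes on $V$ and has sum $1$. Adding it shows that the values on $V$ have the same distribution for a uniform $f$ with sum $0$ as for a uniform $f$ with sum $1$.

The acceptance probability of a $t$-query algorithm is a polynomial of degree at most $2t$ in the input bits [10]. If $2t<k^h$, it has the same mean under both distributions. $\square$

**Step II: Sum-Check as a Packing LP.** A pair $(y,v)$ stands for the claim $f[y]=v$. We route one unit of flow through the claims made in the sum-check protocol. Flow conservation is enforced by rewarding tight constraints, a device also used in hardness proofs for exact positive LP [33].

For each $y\in\mathbb F_p^\ell$ with $1\le\ell\le h$ and each $v\in\mathbb F_p$, there are two resources $\mathrm{in}(y,v)$ and $\mathrm{out}(y,v)$, each of capacity $p^{-\ell}$. There is one more resource $\mathrm{out}(\varnothing,0)$, of capacity $1$. The total capacity is $\Gamma=1+2hp$. There are three kinds of variables.

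- $\mathrm{idle}(y,v)$, for $1\le\ell\le h$, uses one unit each of $\mathrm{in}(y,v)$ and $\mathrm{out}(y,v)$.
- $\mathrm{move}(y,g)$ is defined for $\ell<h$ and univariate $g$ of degree at most $2k-2$. It uses one unit of $\mathrm{out}(y,\sum_{u\in U}g(u))$, and $1/p$ units of $\mathrm{in}(ys,g(s))$ for each $s\in\mathbb F_p$. For $y=\varnothing$ we allow only $g$ with sum $0$ over $U$.
- $\mathrm{exit}(y,v)$, for $\ell=h$, uses one unit of $\mathrm{out}(y,v)$. It is available only if $b_{y,v}=1$.

The objective is the total amount of resources used.

**Lemma 6.3.** *If $f[\varnothing]=0$, this LP has value $\Gamma$. Otherwise its value is at most $\Gamma-2^{-h}$.*

*Proof.* Let $g_y$ be the polynomial $s\mapsto f[ys]$.

If $f[\varnothing]=0$, assign $p^{-\ell}$ to each $\mathrm{move}(y,g_y)$, to each $\mathrm{exit}(y,f(y))$, and to each $\mathrm{idle}(y,v)$ with $v\ne f[y]$. This uses every resource exactly to capacity.

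Suppose $f[\varnothing]\ne0$. Let $\pi(y,v)=2^{\ell-h}$ if $v\ne f[y]$, and $\pi(y,v)=0$ otherwise. Give $\mathrm{out}(y,v)$ the price $\pi(y,v)$, and $\mathrm{in}(y,v)$ the price $-\pi(y,v)$.

Every available variable uses resources of total price at most $0$. This is immediate except for a move out of a false claim. In that case $g\ne g_y$, so the two agree on at most $2k-2\le p/2$ points. At least half of the successor claims are then false, and each has twice the value of $\pi$.

The capacities have total price $\pi(\varnothing,0)=2^{-h}$. So in any feasible solution, the unused capacity has price at least $2^{-h}$. All prices are at most $1$, so at least $2^{-h}$ units are unused. $\square$

**Step III: Hiding the Bits.** We use the following known facts.

**Proposition 6.4.** *Let $\mathsf Q$ denote bounded-error quantum query complexity. For a partial Boolean function $F$ and a Boolean function $F'$, we have $\mathsf Q(F\circ F')=\Omega(\mathsf Q(F)\mathsf Q(F'))$ [20, 25, 27]. Moreover, $\mathsf Q(\mathrm{OR}_{a}\circ\mathrm{AND}_{b})=\Omega(\sqrt{ab})$ [3].*

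*Proof of Theorem 6.1.* The LP has at most $p^{h+2k}$ constraints and at most $p^{h+2k}$ variables. Let $h$ be the largest integer with $2p^{h+2k}\le d'$, and let $r_0=p+1$.

Rescale so that all capacities and objective coefficients equal $1$. Each variable becomes a diagonal matrix with at most $r_0$ nonzero entries. Its factor needs at most $r_0$ columns, with one entry each.

Replace each of the $D$ possible exit variables by $a=\lfloor n/(2D)\rfloor$ copies. A copy uses only one column of its factor. Call the $b=(r-1)c$ listed positions in its other columns *slots*. Each slot holds either $0$ or $W$, where $W^2=2^{h+2}n$. Call a copy *clean* if all its slots hold $0$, and let $b_{y,v}=1$ if $\mathrm{exit}(y,v)$ has a clean copy.

Pad to $n$ variables by duplicating an idle variable, and to dimension $d$ with unused rows. All list positions are fixed in advance, so each query to the instance can be answered with $O(1)$ queries to the slots. In a dense LP, the slots are simply the other entries of the copy's column.

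A copy that is not clean has $\|A_i\|\ge W^2$. All such copies together contribute at most $n/W^2=2^{-h}/4$ to the objective. By Lemma 6.3, $\mathsf{OPT}\ge\Gamma$ if $f[\varnothing]=0$, and $\mathsf{OPT}\le\Gamma-\frac34 2^{-h}$ otherwise.

An estimate with relative error $2^{-h}/(4\Gamma)$ separates the two cases. We have $2^h\le d'^{\,1/\log_2p}\le d'^{\,\beta/4}$ and $\Gamma=O(\log d')$. So relative error $d'^{-\beta}$ suffices for large $d'$.

The algorithm therefore computes $\mathrm{SUM}\circ\mathrm{OR}_a\circ\mathrm{AND}_b$. Here $ab\ge N/(8D)$, $\ k^h\ge8^{-h}D/p$, and $D\ge d'/(2p^{2k})$, where $k$ and $p$ depend only on $\beta$. By Lemma 6.2 and Proposition 6.4, the number of queries is

$$\Omega\big(k^h\sqrt{N/D}\big)=\Omega\big(8^{-h}\sqrt{Nd'}\big)=\Omega\big(d'^{-\beta}\sqrt{Nd'}\big).\qquad\square$$

**Remark 6.5.** Take $r\ge2$, and $n$ copies of a single exit variable. A constant-factor estimate of $\mathsf{OPT}$ then computes an OR of ANDs on $\Omega(N)$ slots. This takes $\Omega(N)$ randomized classical queries [23].

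# Appendix

## A Missing Proofs for Section 2

*Proof of Lemma 2.6.* First estimate $\|t\|^2$ within a factor $2$ by Lemma 2.4.b. Let $s=\sum_jt_j$ and $J=\lceil\log_2R\rceil$.

For $0\le k<J$, let $s_k$ be an estimate of $s$ with error at most $2^{-k}\tau/3$. By Lemma 2.4.a it costs $O^*(\sqrt R(1+2^k\|t\|/\tau))$. Let $s_J=s$, computed directly in time $O^*(2^J)$. With independent bits $\beta_k$ of mean $2^{-k}$, output

$$s_0+\sum_{k=1}^J2^k\beta_k(s_k-s_{k-1}).$$

Conditioned on $s_0,\dots,s_J$, this has mean $s$ and variance at most $\sum_k2^k(2^{-k}\tau)^2\le\tau^2$.

Draw the bits first, and compute only the $s_k$ that are needed. Each is needed with probability at most $2^{1-k}$, which gives the expected time. $\square$

*Proof of Lemma 2.7.* Let $J=\lceil\log_2R\rceil$, $\ k_\ell=2^{J-\ell}$, and $\theta_\ell=2^{-1+\ell/(J+1)}$. We run phases $\ell=0,\dots,J$.

Phase $\ell$ uses a test that accepts $j$ if $t_j\ge\theta_{\ell+1}$ and rejects $j$ if $t_j<\theta_\ell$. It costs $O^*(C)$. Apply Proposition 2.2.b to the circuit that picks a uniform $j$ and accepts if $j$ is unlisted and passes the test. Use $O^*(\sqrt{R/k_\ell})$ calls, which is enough to succeed if at least $k_\ell$ unlisted indices have $t_j\ge\theta_{\ell+1}$. List the index found, and repeat until a search fails.

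After phase $\ell$, fewer than $k_\ell$ unlisted indices have $t_j\ge\theta_{\ell+1}$. Since $\theta_0=1/2$, $\ \theta_{J+1}=1$ and $k_J=1$, the final list is as claimed.

It also follows that phase $\ell$ lists at most $\min\{2k_\ell,\,2\sum_jt_j\}$ indices. So it uses $O^*\big(\sqrt{R(1+\sum_jt_j)}\big)$ tests. $\square$

## B Missing Proofs for Sections 3 and 5

### B.1 The Sampling Lemma

We first describe a procedure for a general sum $F=\sum_{j=1}^R\omega_jD_j$, with $\omega_j\ge0$ and $D_j\succeq0$. It has parameters $\kappa\ge1$ and $\nu\in(0,1/2]$.

Take a prime $P\in[R,2R]$. Let $u_1,\dots,u_R$ be $\ell$-wise independent and uniform on $\{1/P,2/P,\dots,1\}$, generated by a random polynomial over $\mathbb F_P$. Here $\ell=\Theta(\log(2d/\delta))$ is even. Define

$$p_j=\kappa\,\omega_j\operatorname{Tr}D_j,\qquad t_j=\frac{p_j}{u_j},\qquad\Sigma=\sum_jt_j,\qquad F_\theta=\sum_{j:\,t_j\ge\theta}\frac{\omega_jD_j}{\min\{1,p_j\}},$$

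for $\theta\in\{1,1+\nu\}$.

List a superset of $\{j:t_j\ge1\}$. For each listed $j$, estimate $t_j$ within $1\pm\nu/4$, and keep $j$ if the estimate is at least $1+\nu/2$. Give each kept $j$ a weight $\tilde\omega_j$ within $1\pm\nu$ of $\omega_j/\min\{1,p_j\}$. Whatever the estimation errors are, $\tilde F=\sum_j\tilde\omega_jD_j$ satisfies

$$(1-\nu)F_{1+\nu}\preceq\tilde F\preceq(1+\nu)F_1.\tag{B.1}$$

A summand with $p_j\ge\theta$ always appears in $F_\theta$. Every other nonzero summand has trace at most $2/\kappa$. It appears with probability between $(1-\nu)\min\{1,p_j\}-1/P$ and $\min\{1,p_j\}$. Hence, for some $E\succeq0$ with $\operatorname{Tr}E\le2/\kappa$,

$$0\preceq F-\mathbf EF_\theta\preceq\nu F+E.\tag{B.2}$$

Since $\mathbf E[1/u_j]\le1+\ln P$, we also have

$$\mathbf E\,\Sigma\le\kappa(1+\ln P)\operatorname{Tr}F.\tag{B.3}$$

*Proof of Lemma 5.2.* For (a), take $D_j=q_jq_j^T$ and $\omega_j=x_i$ for each column $j$ of $Q_i$. For (b), take the block-diagonal matrices $D_i=A_i\oplus(1)$ and $\omega_i=x_i$. In both cases $\|F\|\le2K$, and the dimension is at most $d+1$.

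*Accuracy.* The matrix $X=F_\theta-\mathbf EF_\theta$ is a sum of centered matrices of norm at most $b=2/\kappa$. The sum of their second moments has norm at most $v=4K/\kappa$. If they were fully independent, the matrix Bernstein inequality [34] would give

$$\Pr[\|X\|\ge s]\le2(d+1)\exp\Big(-\frac{s^2}{2v+2bs/3}\Big).$$

Integrating this tail yields $\mathbf E\operatorname{Tr}X^\ell\le2(d+1)^2\big(C(\sqrt{\ell v}+\ell b)\big)^\ell$ for an absolute constant $C$. This moment is the same under $\ell$-wise independence.

By Markov's inequality, $\|X\|\le2C(\sqrt{\ell v}+\ell b)$ for both values of $\theta$, with probability $1-\delta/2$. Then (B.1) and (B.2) give

$$\|\tilde F-F\|=O\big(K\nu+\sqrt{\ell K/\kappa}+\ell/\kappa\big).$$

This is at most $\eta$ for suitable $\kappa$ and $1/\nu$, both $O^*(1)$.

*Time.* By (B.3), $\Sigma=O^*(d)$ with probability $1-\delta/2$. This also bounds the number of kept indices.

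In case (b), the $t_i$ are estimable at cost $\sqrt{rc}$. Lemma 2.7 lists at most $\min\{n,2\Sigma\}\le\sqrt{2n\Sigma}$ indices. Both listing and reweighting take time $O^*(\sqrt{N(1+\Sigma)})$.

In case (a), let $\Sigma_i$ be the sum of $t_j$ over the columns of $Q_i$. It equals $\kappa x_i\sum_j\|q_j\|^2/u_j$, so it is estimable at cost $\sqrt{rc}$. Apply Lemma 2.7 to the $\Sigma_i$, in time $O^*(\sqrt{N(1+\Sigma)})$. Every column with $t_j\ge1$ lies in a listed block.

For each listed $i$, store a sufficiently accurate estimate $\hat x_i$ of $x_i$. The numbers $2t_j\hat x_i/x_i$ lie in $[t_j,4t_j]$ and are estimable at cost $\sqrt c$. Apply Lemma 2.7 to them. Listed blocks have $\Sigma_i\ge1/2$, so the total time is

$$O^*\Big(\sum_i\sqrt{rc\,\Sigma_i}\Big)\le O^*\big(\sqrt{N\Sigma}\big).$$

At most $\min\{nr,8\Sigma\}\le\sqrt{8nr\Sigma}$ columns are listed. Reweighting each takes time $O^*(\sqrt c)$, which is within the same bound. $\square$

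### B.2 Proof of Theorem 3.2

Let $n<d$, and let $\mathsf A\in\mathbb R_{\ge0}^{d\times n}$ be the constraint matrix. We run Algorithm 1 with diagonal matrices $Y^{(t)}$ that have $O^*(n)$ nonzero entries.

Then $A_i\bullet Y^{(t)}$ is a sum of $d$ nonnegative terms, so Lemma 5.1 holds with cost $\sqrt d$. In time $O^*(n\sqrt d)$ we can store a vector $\hat x$ with $\hat x_i\in(1\pm\nu)x_i$ for every $i$. For $\nu\le1/(2K)$, this implements Lines 4 and 5.

For Line 6, the numbers $\exp((\mathsf A\hat x)_a)$ are estimable at cost $\sqrt n$, because each exponent is a nonnegative sum of size at most $4K$. Estimate their total once, within $1\pm\nu$, and divide by it. This gives weights $\omega_a$ that are estimable at cost $\sqrt n$. By Lemma 2.1.b, $F=\sum_a\omega_ae_ae_a^T$ satisfies $\|F-\rho(x)\|_1=O(K\nu)$.

Apply the procedure of Appendix B.1 to $F$, with $\kappa=n/\nu^2$. By (B.3) and Lemma 2.7, with probability $1-\delta/2$ it keeps $O^*(n)$ indices and takes time $O^*(\sqrt n\cdot\sqrt{dn})$.

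Let $w_a=(x_1\mathsf A_{a1},\dots,x_n\mathsf A_{an},1)$, a nonnegative vector with coordinate sum at most $2K+1$. For diagonal $D$, put $w(D)=\sum_aD_{aa}w_a$. Then

$$\|w(D)\|_{\ell_1}=\|D\|_x+|\operatorname{Tr}D|.$$

The random summands of $F_\theta$ have trace at most $2/\kappa$ and are pairwise independent. Hence $\mathbf E\|w(F_\theta-\mathbf EF_\theta)\|^2=O(K^2/\kappa)$. By Cauchy–Schwarz, the expected $\ell_1$ norm is $O(K\sqrt{n/\kappa})=O(K\nu)$.

The map $w$ is monotone, so (B.1) and (B.2) give $\mathbf E\|w(\tilde F-F)\|_{\ell_1}=O(K\nu)$. Set $Y=\tilde F/\operatorname{Tr}\tilde F$. By Markov's inequality and Lemma 2.1.a, with probability $1-\delta/2$,

$$\|Y-\rho(x)\|_x=O(K^3\nu/\delta).$$

This is at most $\zeta$ for some $\nu$ with $1/\nu=O^*(1)$. The rest of the proof of Theorem 3.1 is unchanged. $\square$
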